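\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\title{The collapse transition of the interacting prudent walk is first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pétrélis and Torri proved that the two-dimensional interacting prudent self-avoiding walk (IPSAW) collapses at a finite inverse temperature $\beta_c$. We prove three theorems about this transition. First, it is of first order, whereas that of the partially directed walk is of second order, and $\beta_c$ is the root of a renewal equation. Second, at $\beta_c$ the partition function is asymptotic to $Ce^{\beta_cL}$ and the path is ballistic along a diagonal. Third, for every $\beta>\beta_c$ the width and the height of the path are of order $\sqrt L$, and the surface correction to the free energy does not vanish as $\beta\downarrow\beta_c$. All three results concern the unrestricted prudent walk.
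\end{abstract}

\maketitle

\section{Introduction}

A polymer in a poor solvent contracts when the temperature is lowered. The best understood lattice model of this phenomenon is the interacting partially directed self-avoiding walk (IPDSAW) of \cite{ZL}. Its critical point is explicit and its transition is continuous \cite{BGW,NP,CNP}.

Pétrélis and Torri \cite{PT} enlarged the set of configurations to all prudent paths and proved that the resulting non-directed model, the IPSAW, still collapses. Their argument is an estimate at low temperature, and gives no information on the order of the transition or on the paths at and near the critical point. We address these questions here. The outcome is that the two models behave differently: the density of self-touchings of IPSAW jumps at the critical point, and so does its size exponent, from $1$ to $1/2$.

\subsection*{Organization of the paper}
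Section \ref{s:model} defines the model and states the results, which are discussed in Section \ref{s:disc}. Section \ref{s:dec} decomposes a prudent path into layers and derives a transfer kernel for two-sided paths. Section \ref{s:first} proves that the transition is first order. Section \ref{s:corner} controls the paths that travel between the corners of their bounding box. Section \ref{s:path} deduces the results on the critical and collapsed regimes.

\section{The interacting prudent self-avoiding walk}\label{s:model}

\subsection{Description of the model}
Let $\Omega_L$ be the set of $L$-step nearest-neighbour paths $w=(w_i)_{i=0}^L$ in $\Z^2$, started at $0$, that never take a step in the direction of a site already visited. As in \cite{PT}, $H(w)$ is the number of \emph{self-touchings}, that is, of pairs of non-consecutive steps whose midpoints are at distance one. For $\beta\ge0$ set
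\[
Z_{\beta,L}=\sum_{w\in\Omega_L}e^{\beta H(w)},\qquad
P_{\beta,L}(w)=\frac{e^{\beta H(w)}}{Z_{\beta,L}},\qquad
F(\beta)=\lim_{L\to\infty}\frac1L\log Z_{\beta,L}.
\]
By \cite[Theorem 2.1]{PT}, this limit exists and is unchanged if the sum is restricted to \emph{north-east} paths. These are two-sided paths made of alternating west-east and south-north partially directed blocks. This is the only result of \cite{PT} that we use. By \cite[Theorem 2.2]{PT}, there is $\beta_c\in(0,\infty)$ such that $F(\beta)>\beta$ for $\beta<\beta_c$ and $F(\beta)=\beta$ for $\beta\ge\beta_c$.

The critical point of IPDSAW is $\beta_*=-2\log q_*=1.2187\ldots$, where $q_*=0.543689\ldots$ is the real root of $q^3+q^2+q=1$.

\subsection{Main results}
Our first theorem determines the order of the transition. The power series $R$ counts irreducible two-sided paths and is defined in \eqref{eq:R}.

\begin{theorem}\label{t:first}
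The free energy is $C^\infty$ on $(\beta_c-\varepsilon,\beta_c]$ for some $\varepsilon>0$, and there is $\lambda>0$ such that
\[
F'(\beta_c-)=1-\lambda<1=F'(\beta_c+).
\]
The critical point is the unique solution of $R(e^{-\beta/2})=1$, and
\[
\beta_*<\beta_c\le\log\frac{9+\sqrt{33}}4=1.304\ldots
\]
\end{theorem}

At the critical point the polymer is still fully extended.

\begin{theorem}\label{t:crit}
The sequence $e^{-\beta_cL}Z_{\beta_c,L}$ converges to a limit in $(0,\infty)$. There is $\mathsf v>0$ such that, in $P_{\beta_c,L}$-probability,
\[
\frac{H(w)}L\to1-\lambda\qquad\text{and}\qquad
\min_{\mathsf d\in\{-1,1\}^2}\ \max_{i\le L}\frac{|w_i-i\,\mathsf v\,\mathsf d|}{L}\to0 .
\]
\end{theorem}

Immediately beyond it, the polymer is compact.

\begin{theorem}\label{t:coll}
There is $c>0$, independent of $\beta$, such that the following holds for every $\beta>\beta_c$. For some $K=K(\beta)$ and all large $L$,
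\[
e^{-2\beta\lceil\sqrt L\rceil}\le e^{-\beta L}Z_{\beta,L}\le Ke^{-c\sqrt L}.
\]
Moreover, with $P_{\beta,L}$-probability at least $1-e^{-\sqrt L}$, the width and the height of $w$ both lie in $[\sqrt L/K,K\sqrt L]$.
\end{theorem}

\section{Discussion}\label{s:disc}

\subsection{Background}
For IPDSAW the excess free energy vanishes like $(\beta_*-\beta)^{3/2}$ \cite{CNP}, and the critical horizontal extension is of order $L^{2/3}$ \cite{CP}; see the review \cite{CNPT}. First-order collapse is known for partially directed walks with stiffness \cite{OP} and, in part of the phase diagram, for a three-dimensional partially directed model \cite{dHP}. Two-sided prudent walks have a first-order \emph{adsorption} transition \cite{BI}. At $\beta=0$, the prudent walk is ballistic along a diagonal \cite{PST}.

We borrow several ideas. The inflating steps of Section \ref{s:dec} come from \cite{B}, the excursions from a corner from \cite{BFV,PST}, and the random walk with Laplace increments from \cite{NP}. The blocks of Section \ref{s:corner} are close to the macro-blocks of \cite{PT}. Lemma \ref{l:taboo} is a standard Foster--Lyapunov argument.

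\subsection{Discussion of the results}
Theorems \ref{t:first}--\ref{t:coll} bear on the first two open problems of \cite[Section 3.3]{PT}, which ask for $\beta_c$ and for the behaviour of the path in each regime.

Two strategies compete near $\beta_c$. The path may follow a diagonal and regenerate often, or it may build a thick partially directed body whose boundary carries small transverse folds. The transition is first order if the first strategy is still profitable when the second has ceased to be. The two thresholds are very close and we compute neither. Instead we work at an implicitly defined temperature, just beyond the second threshold, where two exact linear identities show that the first strategy wins (Proposition \ref{p:key}). The numerical inequalities involved can be checked with a pocket calculator.

\subsection{Open problems}
We do not obtain a closed form for $\beta_c$ or $\lambda$. In the collapsed phase we determine the scale of the path, but neither its limit shape nor the constant in the surface term.

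\section{Decomposition of a prudent path}\label{s:dec}

Throughout, $q=e^{-\beta/2}$ and $s=q^2$.

\subsection{Stacks}
A \emph{row} is a set $\mathbb R\times(j,j+1)$ with $j\in\Z$, a \emph{column} is defined similarly, and both are called \emph{strips}. Each step crosses one strip. A \emph{stack} is a maximal family of steps crossing the same strip at consecutive positions. Let $S(w)$ be the number of stacks and $L(w)$ the length. A stack of $k$ steps carries $k-1$ self-touchings, so $H=L-S$ and
\begin{equation}\label{eq:Z}
e^{-\beta L}Z_{\beta,L}=\sum_{w\in\Omega_L}s^{S(w)}.
\end{equation}
If $w$ has width $\mathsf w$ and height $\mathsf h$, then
\begin{equation}\label{eq:LS}
\mathsf w+\mathsf h\le S,\qquad L+1\le(\mathsf w+1)(\mathsf h+1),\qquad\text{hence}\quad L\le S^2 .
\end{equation}
The zigzag with vertical stretches of length $\lceil\sqrt L\rceil-1$ has at most $2\lceil\sqrt L\rceil$ stacks. This gives the lower bound in Theorem \ref{t:coll}, for every $\beta$.

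\subsection{Layers}
The \emph{box} of a path is the smallest rectangle containing it. A step is \emph{inflating} if it enlarges the box, in which case it creates one new strip. A \emph{layer} is an inflating step together with the non-inflating steps that follow it. By prudence, the latter form a straight, possibly empty, \emph{stretch} along the new side of the box. The direction $\sigma\in\{\rightarrow,\uparrow,\leftarrow,\downarrow\}$ of the inflating step names both the layer and that side. The direction can change only at a corner of the box. From now on time is counted in layers.

To obtain a Markov structure we look ahead. Let $J^\sigma(t)$ be the set of strips of the box at time $t$ that will be crossed by the stretch of the next $\sigma$-layer. It is an interval, and it is empty if there is no such layer. Put $|J|=\sum_\sigma|J^\sigma|$.

If layer $k$ has direction $\sigma$, write $I=J^\sigma(k-1)$, which is its own stretch, and $I'=J^\sigma(k)$. Its weight is
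\begin{equation}\label{eq:omega}
\omega_k=s\,q^{|I\triangle I'|}\prod_{\sigma'\perp\sigma}c_{\sigma'} .
\end{equation}
Here $c_{\sigma'}=1$ if the new strip is not in $J^{\sigma'}(k)$. Otherwise we say that $\sigma'$ \emph{covers} the strip, and the \emph{cover factor} $c_{\sigma'}$ equals $q^{-1}$ if the inflating step lies on the side $\sigma'$, and $q$ if it does not.

\begin{lemma}\label{l:prod}
For every prudent path, $\prod_k\omega_k=s^{S(w)}$.
\end{lemma}

\begin{proof}
Let $B^\sigma(t)$ be the set of strips crossed by a step lying on the side $\sigma$ at time $t$. An inflating step opens a stack. A step in the stretch of a $\sigma$-layer opens a stack if and only if its strip was not in $B^\sigma$. Stacks never merge.

Let $S(t)$ be the number of stacks at time $t$ plus $\sum_\sigma|J^\sigma(t)\setminus B^\sigma(t)|$. Layer $k$ increases $S(t)$ by $1+|I'\setminus I|$, plus one for each cover factor equal to $q$. It increases $|J|$ by $|I'|-|I|$, plus one for each cover factor different from $1$. Hence $\omega_k=s^{S(k)-S(k-1)}q^{|J(k-1)|-|J(k)|}$, and the product telescopes.
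\end{proof}

\subsection{Two-sided paths}
Replace the box by the smallest quadrant $(-\infty,x]\times(-\infty,y]$ containing the path. Let $\cC$ be the set of paths made of east and north layers for this notion of box, with $J(0)$ empty. They are prudent, and Lemma \ref{l:prod} applies to them.

When the path is at the corner, $J^\rightarrow$ consists of the top $u$ rows and $J^\uparrow$ of the last $v$ columns. We call $(u,v)\in\N_0^2$ the \emph{state}. Between consecutive visits to the corner the path makes $n\ge1$ layers in one direction. We call them a \emph{move} of width $n$.

Let $P(x,x')=sq^{|x-x'|}$ on $\N_0$. Let $P^{(k)}(x,x')$ be the weight of $k$-step $P$-paths from $x$ to $x'$ whose intermediate points are positive, and set $f_k(x)=P^{(k)}(x,0)=P^{(k)}(0,x)$.

Consider an east move from $(u,v)$ to $(u',v')$, and let $Y_i$ be the distance to the top after $i$ layers. Then $Y_0=Y_n=0$, $Y_1=u$ and $Y_i\ge1$ for $0<i<n$. Put $Y_{n+1}=u'$. Apart from its cover factor, layer $i$ has weight $P(Y_{i-1},Y_{i+1})$, so the even and odd subsequences of $Y$ decouple. Summing over $Y$ gives $K_n(u,u')$, where $K_1(0,u')=sq^{u'}$ and
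\[
K_{2k}(u,u')=f_k(0)P^{(k)}(u,u'),\qquad K_{2k+1}(u,u')=f_k(u)f_{k+1}(u')\qquad(u,k\ge1).
\]
Only the first inflating step of the move lies on the top side. The cover factors therefore multiply to $A_n(v,v')$, where
\[
A_n(v,v+n)=q^{n-2}\quad(v\ge0),\qquad A_n(0,j)=q^j\quad(0\le j<n).
\]
All other entries of $K_n$ and $A_n$ vanish. The states thus evolve with the kernel
\[
T=\sum_{n\ge1}\big(K_n\otimes A_n+A_n\otimes K_n\big),
\]
whose entries are power series in $q$ with non-negative coefficients.

An \emph{irreducible path} $\pi$ is a sequence of moves from $(0,0)$ to the first return to $(0,0)$. A path in $\cC$ is uniquely a concatenation of irreducible paths and of a \emph{tail} that does not return to $(0,0)$, and $S$ is additive along this decomposition. Set
\begin{equation}\label{eq:R}
R(q)=\sum_{\pi\text{ irreducible}}q^{2S(\pi)} .
\end{equation}

\subsection{Exact identities}
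For $q<\gamma<1/q$ let
\[
\varphi(\gamma)=\sum_{i\in\Z}q^{|i|}\gamma^i=\frac{1-s}{(1-q\gamma)(1-q/\gamma)},\qquad E_\gamma=1-\frac q\gamma .
\]
Put $e_\gamma(0)=1/E_\gamma$ and $e_\gamma(u)=\gamma^u$ for $u\ge1$. Then $Pe_\gamma(u)=s\varphi(\gamma)\gamma^u$ for all $u\ge0$.

We have $s\varphi(1)\le1$ exactly when $q\le q_*$. In that case let $\rho\in(q,1]$ solve $s\varphi(\rho)=1$, that is, $\rho+1/\rho=(1+s^2)/q$. Set
\[
E=E_\rho,\qquad \Delta=q(\rho^{-1}-\rho),\qquad K=\sum_{n\ge2}K_n .
\]
For $q<q_*$ define the increasing function
\[
\ell(u)=\frac{(1-q\rho)\rho^{-u}-E\rho^u}\Delta\qquad(u\in\Z),
\]
for which $\ell(0)=1$, $\ell(1)=1/q$ and $\ell(2)=(1+s^2)/s-1$. We write $\rho^\bullet$ for the function $u\mapsto\rho^u$. Left actions and the pairing $\langle\cdot,\cdot\rangle$ are sums over $u\ge1$.

\begin{lemma}\label{l:id}
Let $\gamma\in(q,1]$ and $y=s\varphi(\gamma)$. Then
\begin{equation}\label{eq:right}
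\sum_{k\ge1}y^{-k}f_k(u)=E_\gamma\gamma^u\quad(u\ge0),\qquad
\sum_{n\ge2}y^{-n}K_ne_\gamma(u)=E_\gamma\gamma^u\quad(u\ge1).
\end{equation}
If $q<q_*$, then for $v\ge0$,
\begin{equation}\label{eq:left}
\begin{aligned}
\rho^\bullet P(v)&=\rho^v-sq^v/E, &\qquad \rho^\bullet K(v)&=E\rho^v-sq^v,\\
\ell P(v)&=\ell(v), & \ell K(v)&=E\ell(v)+E\rho^v-sq^v .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\bar f_k=y^{-k}f_k$. Iterating $Pe_\gamma=y\gamma^\bullet$ gives
\[
\gamma^u=E_\gamma^{-1}\sum_{i<k}\bar f_i(u)+y^{-k}P^{(k)}e_\gamma(u).
\]
The last term is $\gamma^u$ times the probability that the walk with step law $sq^{|i|}\gamma^i/y$ stays positive for $k-1$ steps. This walk has non-positive drift, so the term tends to $0$, which proves the first identity.

It follows that $y^{-k}P^{(k)}e_\gamma=E_\gamma^{-1}\sum_{i\ge k}\bar f_i$. In the second sum of \eqref{eq:right}, the even $n$ then contribute $E_\gamma^{-1}\sum_{k\le i}\bar f_k(0)\bar f_i(u)$, and the odd $n$ contribute the same sum over $k>i$. The total is $E_\gamma\gamma^u$.

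By symmetry of $P$ and induction, $\rho^\bullet P^{(k)}=\rho^\bullet-E^{-1}\sum_{i\le k}f_i$. With $a_i=E^{-1}\sum_{k\ge i}f_k(0)$, the even part of $\rho^\bullet K$ is $E\rho^\bullet-\sum_{i\ge1}a_if_i$ and the odd part is $\sum_{i\ge2}a_if_i$. Their sum is $E\rho^\bullet-f_1$.

Finally, $\ell$ is invariant under convolution with $sq^{|\cdot|}$ on $\Z$, and $\sum_{u\le0}\ell(u)q^{-u}=0$. Hence $\ell P=\ell$ on $\N_0$, and $\langle\ell,f_k\rangle=1$ for all $k$. So $\ell K=E\ell+\sum_{k\ge2}f_k$.
\end{proof}

We shall also use that, for $\alpha\in(q,1]$ and $x,x'\in\Z$,
\begin{equation}\label{eq:free}
\sum_{x''\in\Z}sq^{|x-x''|}\alpha^{|x''-x'|}\le s\varphi(\alpha)\,\alpha^{|x'-x|}.
\end{equation}
This follows by bounding $|x''-x'|$ from below by $\pm(x''-x')$, with the sign of $x-x'$.

\section{Proof of Theorem \ref{t:first}}\label{s:first}

Let $q_0=0.5425$. At $q_0$ one has $\rho=0.94688\ldots$, $E=0.42707\ldots$ and $\Delta=0.05924\ldots$. On $[q_0,q_*]$, both $\rho$ and $E=\sum_kf_k(0)$ increase, while $\Delta$ decreases to $0$. So on this interval
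\begin{equation}\label{eq:range}
0.2943<s<0.2957,\qquad\rho>0.9468,\qquad0.427<E<\tfrac12,\qquad\Delta<0.0593 .
\end{equation}

\subsection{Paths with long vertical stretches}
For large $u$, the kernel $T$ acts on $\alpha^uh(v)$ approximately as the following kernel acts on $h$, with $z=\alpha$ and $y=s\varphi(\alpha)$:
\[
\cM_{z,y}=\sum_{k\ge1}f_k(0)y^kA_{2k}+\frac1s\sum_{n\ge1}(qz)^nK_n .
\]
We call the two sums its east and north parts.

Let $h(v)$ be the weight of $\cM_{z,y}$-paths from $v$ to their first visit to $0$, with $h(0)=1$. Let $\Lambda(z,y)=\cM_{z,y}h(0)$ be the weight of first returns to $0$. A first return with at least two steps is a \emph{decoration}. Its \emph{height} is the total width of its north moves, and is at least $2$. At $y=1$, write the weight of the decorations as $D(z)=\sum_{j\ge2}d_jz^j$, where $j$ is the height. Then
\begin{equation}\label{eq:Lambda}
\Lambda(\rho,1)=q\rho+E+D(\rho)=1-\Delta+D(\rho).
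\end{equation}

\begin{lemma}\label{l:dec}
\begin{enumerate}
\item For $q\in[q_0,q_*]$ we have $D(1.3)\le0.2$, and $h(v)\le0.72^v$ for $(z,y)$ near $(\rho,1)$.
\item There is $q_1\in(q_0,q_*)$ such that $D(\rho)<\Delta$ on $[q_0,q_1)$ and $D(\rho)=\Delta$ at $q_1$.
\item At $q_1$, we have $\Lambda(\alpha,s\varphi(\alpha))<1$ for all $\alpha<\rho$ close enough to $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y=1$ and $\xi=qz$. Let $\bar h(0)=1$ and $\bar h(v)=c\gamma^v$ for $v\ge1$, where $c\le E_\gamma$ and $\vartheta:=\xi s\varphi(\gamma)\le1$.

On $\ell^2(\N)$ the kernel $P$ has norm at most $s\varphi(1)\le1$. Hence $f_k(0)\le f_2(0)=s^3/(1-s)$ for $k\ge2$. For $v\ge1$, the east part of $\cM\bar h(v)$ is therefore at most $\kappa_1\bar h(v)$, with
\[
\kappa_1=s\gamma^2+\frac{s^4\gamma^4}{(1-s)(1-s\gamma^2)} .
\]

For the north part write $\bar h=ce_\gamma+(1-c/E_\gamma)\one_{\{0\}}$. By \eqref{eq:right}, $\sum_{n\ge2}\xi^nK_ne_\gamma(v)\le\vartheta^2E_\gamma\gamma^v$, and
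\[
\sum_{n\ge2}\xi^nK_n(v,0)=\sum_{k\ge1}\xi^kf_k(v)\big[\xi^kf_k(0)+\xi^{k+1}f_{k+1}(0)\big]\le(\xi s)^2q^v+E_\gamma(E_\gamma-\xi s)\gamma^v .
\]
So the north part is at most $(\kappa_2+\kappa_3\kappa_4)\bar h(v)$, with
\[
\kappa_2=\frac{\vartheta^2E_\gamma}s,\qquad\kappa_3=\frac{\xi^2sq}\gamma+\frac{E_\gamma(E_\gamma-\xi s)}s,\qquad\kappa_4=\frac1c-\frac1{E_\gamma}.
\]
If $\kappa_1+\kappa_2+\kappa_3\kappa_4\le1$, then $h\le\bar h$. Conditioning on the first step gives
\[
D(z)\le\bar D:=c\Big[(\xi+E-s)\frac{q\gamma}{1-q\gamma}+s(q\gamma+\gamma^2)+(E-s)s\gamma^4\Big].
\]
We use two choices of parameters. The last six columns are upper bounds.
\[
\begin{array}{cccc|cccccc}
q&z&\gamma&c&\vartheta&\kappa_1&\kappa_2&\kappa_3&\kappa_4&\bar D\\\hline
q_*&1.3&0.72&0.235&0.988&0.157&0.809&0.142&0.172&0.198\\
q_0&\rho&0.65&0.1&0.997&0.127&0.559&0.073&3.96&0.0588
\end{array}
\]

From now on $\bar h$ is the function of the first line. Since $\cM$ increases with $q$, that line gives $D(1.3)\le0.2$ on $[q_0,q_*]$. North steps from $v\ge1$ have width at least $2$. So for $z\le1$ and $v\ge1$,
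\begin{equation}\label{eq:34}
\cM_{z,1}\bar h(v)\le(0.157+1.3^{-2})\bar h(v)\le\tfrac34\bar h(v).
\end{equation}
This leaves room to perturb $(z,y)$, and (1) follows.

By dominated convergence, $D(\rho)$ is continuous in $q\in[q_0,q_*]$. It is smaller than $\Delta$ at $q_0$ by the second line of the table, and larger than $\Delta=0$ at $q_*$. This proves (2).

For (3), work at $q_1$ and $(z,y)=(\rho,1)$. The series $\Lambda$ converges near this point, by (1) and because $f_k(0)\le(s\varphi(1))^k$. By \eqref{eq:34}, $h\le\frac34\bar h$ on $\N$, so
\[
\hat h:=\sum_{v\ge1}q^vh(v)\le0.12 .
\]
Decorations that start with a north step have height at least $3$ and total weight $q\rho\hat h$. Hence
\[
\rho\,\partial_z\Lambda\ge q\rho+2\Delta+q\rho\hat h .
\]
Next, $\sum_kkf_k(0)s^{k-1}0.72^{2k}\le0.17$. Together with \eqref{eq:34}, this gives $\partial_yh\le4\cdot0.17\cdot\frac34\bar h=0.51\bar h$. Also $A_{2k}h(0)\le1+\hat h+s^{k-1}h(2k)$. Therefore
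\[
\partial_y\Lambda\le(1+\hat h)\sum_kkf_k(0)+0.17\cdot\tfrac34\cdot0.235+0.51\cdot0.2\le(1+\hat h)\sum_kkf_k(0)+0.14 .
\]
Put $\mu=-\rho\varphi'(\rho)/\varphi(\rho)=\Delta/(s(1-s))$. Differentiating the first identity of \eqref{eq:right} at $\gamma=\rho$, $u=0$ gives $\mu\sum_kkf_k(0)=q/\rho$. Thus
\[
\rho\,\frac{d}{d\alpha}\Lambda(\alpha,s\varphi(\alpha))\Big|_{\alpha=\rho}=\rho\,\partial_z\Lambda-\mu\,\partial_y\Lambda\ge\Delta\Big(1-\hat h-\frac{0.14}{s(1-s)}\Big)>0 .
\]
Since $\Lambda(\rho,1)=1$ at $q_1$, (3) follows.
\end{proof}

\subsection{A Lyapunov function}
Call $(q,\alpha)$ \emph{admissible} if there is a function $\Phi$, bounded above and below by positive multiples of $\alpha^{u+v}$, such that $T\Phi\le C\Phi$ everywhere and $T\Phi\le\theta\Phi$ outside a finite set, with $\theta<1$. Admissibility is preserved when $q$ decreases.

\begin{lemma}\label{l:adm}
The pair $(q,\rho(q))$ is admissible for $q\in[q_0,q_1)$. The pair $(q_1,\alpha)$ is admissible for some $\alpha<\rho(q_1)$.
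\end{lemma}

\begin{proof}
In both cases $\alpha$ is as close to $\rho$ as we wish, and $\Lambda=\Lambda(\alpha,y)<1$ with $y=s\varphi(\alpha)$. Choose $\alpha'\in(0.72,\alpha)$ with $s^2\varphi(1)\varphi(\alpha')<1$.

Let $\Phi_1(u,v)=\alpha^uh(v)$. For $u\ge1$ we have $P^{(k)}\alpha^\bullet\le y^k\alpha^\bullet$, so north moves and east moves of even width contribute at most $\alpha^u\cM_{\alpha,y}h(v)$ to $T\Phi_1$.

The remaining terms are the east moves of odd width and all moves from $u=0$. To bound them, use
\[
P^{(k)}\alpha'^\bullet\le(s\varphi(\alpha'))^k\alpha'^\bullet,\qquad\sum_{x\ge0}f_k(x)\le(s\varphi(1))^k,\qquad A_nh(v)\le C\,0.72^v .
\]
They contribute at most $C\alpha'^{u+v}$. Thus
\[
T\Phi_1\le\Phi_1-(1-\Lambda)\alpha^u\one_{v=0}+C\alpha'^{u+v}.
\]

Let $\Phi_2=\alpha^{u+v}$. The same estimates give $T\Phi_2\le C\Phi_2$ on the axes. Off the axes, \eqref{eq:right} gives $T\Phi_2\le2\alpha^2y^2E_\alpha\Phi_2$, and this constant is close to $2\rho^2E<1$.

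For small $\eta>0$, the function $\Phi(u,v)=\Phi_1(u,v)+\Phi_1(v,u)+\eta\Phi_2(u,v)$ therefore satisfies $T\Phi\le\Phi-c\alpha^{u+v}+C\alpha'^{u+v}$ with $c>0$.
\end{proof}

Let $T_0$ be $T$ with the transitions into $(0,0)$ removed.

\begin{lemma}\label{l:taboo}
Let $(\bar q,\alpha)$ be admissible, $q\le\bar q$ and $R(q)<\infty$. Then at $q$,
\begin{equation}\label{eq:taboo}
\sum_{n\ge0}T_0^n\Phi\le C\Phi .
\end{equation}
If $q<\bar q$, then $R$ is finite in a neighbourhood of $q$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite exceptional set, with $(0,0)$ removed. The part of \eqref{eq:taboo} coming from paths that do not enter $\mathcal F$ is bounded by a geometric series, and the weight of first entrances into $\mathcal F$ is at most $C\Phi$. So \eqref{eq:taboo} holds if the finite matrix of first returns of $T_0$ to $\mathcal F$ has spectral radius less than $1$.

Every state lies on some irreducible path. Hence $R(q)<\infty$ forces the Green function of $T_0$ on $\mathcal F$ to be finite, which is the required condition. The entries of the matrix are power series converging on $[0,\bar q]$, so the condition is open in $q$. Finally, \eqref{eq:taboo} and $T\Phi\le C\Phi$ imply $R<\infty$.
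\end{proof}

\subsection{The key inequality}

\begin{proposition}\label{p:key}
$R(q_1)>1$.
\end{proposition}

\begin{proof}
Work at $q_1$ and suppose that $R\le1$. Let $g(u,v)$ be the weight of $T$-paths from $(u,v)$ to their first visit to $(0,0)$, with $g(0,0)=1$. Write $g(u)=g(u,0)=g(0,u)$. By Lemmas \ref{l:adm} and \ref{l:taboo}, $g(u,v)\le C\alpha^{u+v}$ with $\alpha<\rho$, so all the sums below converge. Set
\[
G=\sum_{u\ge3}q^ug(u),\qquad U=qg(1)+s\sum_{u\ge1}q^ug(u)=q(1+s)g(1)+s^2g(2)+sG .
\]
The first move from $(0,0)$ gives $R\ge2s+2U$. We will reach a contradiction by showing that $U>\frac12-s$.

\smallskip\noindent\emph{Step 1: two identities.} For $u\ge1$,
\begin{equation}\label{eq:g}
g(u)=qg(u+1)+Kg(u)+x(u),
\end{equation}
where $x(u)$ is the contribution of paths whose first move leads to a state with $v\ge1$. Pair \eqref{eq:g} with $\rho^\bullet$ and with $\ell$. Using \eqref{eq:left} and $q\ell(u-1)=q\rho\ell(u)-E\rho^u$, we obtain
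\begin{equation}\label{eq:sum}
U=E-s+\langle\rho^\bullet,x\rangle,\qquad U=2E-s-\Delta\langle\ell,g\rangle+\langle\ell,x\rangle .
\end{equation}

Split $x=x_0+x_1$, where $x_0$ counts the paths that reach $\{u=0\}$ before they return to $\{v=0\}$. Three kinds of paths contribute to $x_0$:
\begin{itemize}
\item an east move to $(0,1)$;
\item an east move of width $2$ to $(0,2)$;
\item a north move to $(u+1,v)$, followed by an east move of width $2$ to $(0,v+2)$.
\end{itemize}
They give $x_0(u)\ge qK(u,0)g(1)+s^2q^u(g(2)+G)$. Since $q\rho>\frac12$,
\begin{equation}\label{eq:x0}
\begin{aligned}
\langle\rho^\bullet,x_0\rangle&\ge q(E-s)g(1)+s^2(g(2)+G),\\
\langle\ell,x_0\rangle&\ge q(2E-s)g(1)+s(g(2)+G).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound on $\langle\rho^\bullet,x_1\rangle$.} A north move of width $2$ leads from $(u',v)$ to $(u'+2,0)$ with weight $s^2q^v$, for $u',v\ge1$. We precede it by a north move, by an east move to $(u',1)$, or by an east move of width $2$ to $(u',2)$. With $c_1=qs^3/(1-s)$, this gives
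\[
x_1(u)\ge c_1g(u+3)+s^3\sum_{u'\ge1}(K+K_2)(u,u')g(u'+2).
\]
By \eqref{eq:left} and $K_2=sP$,
\begin{equation}\label{eq:x1}
\langle\rho^\bullet,x_1\rangle\ge c_1\sum_{u\ge4}\rho^ug(u)+s^3\sum_{u\ge3}\big[(E+s)\rho^u-(1+s/E)q^u\big]g(u).
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound on $\langle\ell,x_1\rangle$.} Each decoration describes a family of paths counted in $x_1$. Along them the coordinate $u$ stays positive, is shifted by $n$ at a north move of width $n$, and evolves with $P^{(k)}$ at an east move of width $2k$.

Let $\ell_j(u)=\ell(u-j)\one_{u>j}$. A shift by $n$ turns $\ell_j$ into $\ell_{j+n}$. Moreover $\ell_jP^{(k)}\ge\ell_j$, as one sees by keeping only the $P$-paths that stay above $j$ and using $\ell P=\ell$. Hence $\langle\ell,x_1\rangle\ge\sum_jd_j\langle\ell_j,g\rangle$.

At $q_1$ we have $\Delta=\sum_jd_j\rho^j$. Therefore
\begin{equation}\label{eq:nu}
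\Delta\langle\ell,g\rangle-\langle\ell,x_1\rangle\le\langle\nu,g\rangle,\qquad\nu(u):=\sum_jd_j\big[\rho^j\ell(u)-\ell_j(u)\big].
\end{equation}
Clearly $\nu\le\Delta\ell$, so $\nu(1)\le0.11$ and $\nu(2)\le0.16$.

For larger $u$, put $[j]=(\rho^{-j}-\rho^j)/(\rho^{-1}-\rho)$. Then $\rho^j\ell(u)-\ell(u-j)=(E/q)[j]\rho^u$, and $\ell(u-j)\le1$ for $j\ge u$. For $\rho\ge0.9468$ we have $[j]\le1.42\cdot1.3^j$, the worst case being $j=4$. Also $E/q\le1/q_0-1<0.844$. Since $D(1.3)\le0.2$,
\[
\nu(u)\le0.24\rho^u+0.2\cdot1.3^{-u}.
\]

\smallskip\noindent\emph{Step 4: combination.} Insert \eqref{eq:x0}, \eqref{eq:x1} and \eqref{eq:nu} into \eqref{eq:sum}. Add $7.5$ times the first inequality to the second, and subtract $U=q(1+s)g(1)+s^2g(2)+sG$. With $\Gamma=9.5E-8.5s$, we get
\[
7.5\,U\ge\Gamma+\sum_{u\ge1}Q(u)g(u).
\]
By \eqref{eq:range}, $\Gamma\ge1.543$, and the coefficients satisfy
\[
Q(1)=q(\Gamma-1-s)-\nu(1)\ge0,\qquad Q(2)=6.5s^2+s-\nu(2)\ge0.69 .
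\]
For $u\ge3$,
\begin{align*}
Q(u)&=7.5\big[c_1+s^3(E+s)\big]\rho^u+7.5s^2\Big(1-s-\frac{s^2}E\Big)q^u-7.5c_1\rho^3\one_{u=3}-\nu(u)\\
&\ge0.044\cdot0.9468^u+0.32\cdot0.5425^u-0.2\cdot1.3^{-u}-0.15\cdot\one_{u=3}.
\end{align*}
The last expression is at least $-0.16$ for $u=3$, at least $-0.01$ for $u=4,5,6$, and positive for $u\ge7$.

By \eqref{eq:g}, $g(u)\le q^{2-u}g(2)$ for $u\ge2$. Since
\[
0.16q^{-1}+0.01(q^{-2}+q^{-3}+q^{-4})<0.51,
\]
we conclude that $\sum_uQ(u)g(u)\ge0$. Finally,
\[
7.5\big(U-\tfrac12+s\big)\ge9.5E-s-3.75\ge4.0565-0.2957-3.75>0 .
\]
This is the desired contradiction.
\end{proof}

\subsection{End of the proof}\label{s:end}
Let $q_c=\sup\{q:R(q)\le1\}$.

We first bound $q_c$ from below. Take $s=(9-\sqrt{33})/12$, so that $\rho=3q/2$ and $E=1/3$. Let $\Psi(u,v)=e_\rho(u)e_\rho(v)$. Then $T\Psi(0,0)=2(3+\frac32)=\Psi(0,0)$. For $n\ge2$ we have $A_ne_\rho(0)\le3+q\rho/(1-q\rho)+\rho^2<4.5$. So \eqref{eq:right} gives, for $u\ge1$,
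\[
T\Psi(u,0)\le\big(4.5E+\tfrac32\big)\rho^u=\Psi(u,0).
\]
Off the axes, $T\Psi\le2\rho^2E\Psi\le\Psi$. Hence $R\le1$, and $q_c^2\ge(9-\sqrt{33})/12$.

By monotone convergence $R(q_c)\le1$, so $q_c<q_1<q_*$ by Proposition \ref{p:key}. By Lemmas \ref{l:adm} and \ref{l:taboo}, $R$ is finite beyond $q_c$. It is therefore continuous at $q_c$, and $R(q_c)=1$.

For the rest of the paper we fix
\begin{equation}\label{eq:fix}
\bar q\in(\max(q_0,q_c),q_1),\qquad\alpha=\rho(\bar q),\qquad q''\in(q_c,\bar q)\ \text{ with }R(q'')<\infty .
\end{equation}
At $q''$ we have $s\varphi(\alpha)<1$. By \eqref{eq:free}, unfinished moves from $(u,v)$ have total weight at most $C\alpha^{u+v}$. With \eqref{eq:taboo}, this shows that at $q''$
\begin{equation}\label{eq:tail}
\text{the paths from $(u,v)$ that do not return to $(0,0)$ have total weight at most }C\alpha^{u+v}.
\end{equation}
In particular, the tails have finite total weight.

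Let $\mathbf P(\pi)=q_c^{2S(\pi)}$, a probability on irreducible paths, with expectation $\mathbf E$. Since $R(q'')<\infty$, the variable $S$ has an exponential moment. By \eqref{eq:LS}, $L$ has moments of all orders.

Apart from its first stretch, a north-east path of \cite{PT} is a sequence of east and north layers. Prefixing $\rightarrow\uparrow\rightarrow$ or $\rightarrow\uparrow\uparrow$ turns it into an element of $\cC$ without decreasing $H$. By \cite[Theorem 2.1]{PT}, $F(\beta)-\beta$ is thus the abscissa of convergence in $\delta$ of
\[
\sum_{w\in\cC}s^{S(w)}e^{-\delta L(w)}=\sum_{k\ge0}\Big(\sum_\pi s^{S(\pi)}e^{-\delta L(\pi)}\Big)^k\ \sum_{w\text{ tail}}s^{S(w)}e^{-\delta L(w)} .
\]
For $q\le q_c$ this converges for every $\delta>0$, so $F(\beta)=\beta$. For $q\in(q_c,q'')$, the abscissa is the positive root $\delta$ of $\sum_\pi s^{S}e^{-\delta L}=1$. Hence $\beta_c=-2\log q_c$, and $\delta=F(\beta)-\beta$ solves
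\[
\mathbf E\big[e^{(\beta_c-\beta)S-\delta L}\big]=1 .
\]
The left side is $C^\infty$ for $\beta$ near $\beta_c$ and $\delta\ge0$, up to the boundary $\delta=0$, and both its partial derivatives are negative. The implicit function theorem gives the smoothness of $F$ and
\[
F'(\beta_c-)=1-\lambda,\qquad\lambda=\mathbf E[S]/\mathbf E[L]>0 .
\]
Theorem \ref{t:first} is proved.\qed

\section{Paths that change corner}\label{s:corner}

The equality of free energies in \cite{PT} holds up to a factor $e^{o(L)}$, which is too large for Theorems \ref{t:crit} and \ref{t:coll}. We now return to general prudent paths and their rectangular boxes.

Corners are identified by their type (north-east, and so on), and are only considered once the box has positive area. Let $\tau$ be the first time at which the path is at a corner and after which it never visits another one. If the path visits no corner, $\tau$ is its final time.

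The \emph{head} of $w$ is its part up to the first time $t\ge\tau$ at which it is at a corner with $J(t)$ empty. In that case the head is called \emph{proper}. If there is no such time, the head is all of $w$.

\begin{proposition}\label{p:head}
There is $q'\in(q_c,q'')$ at which $\sum_{w\text{ head}}s^{S(w)}<\infty$.
\end{proposition}

\subsection{Tilted weights}
With $\alpha$ as in \eqref{eq:fix}, put $a=q\alpha$ and $b=q/\alpha$. The tilted weight of a layer is
\[
\hat\omega_k=\omega_k\,\alpha^{|J(k)|-|J(k-1)|}=s\,a^{|I'\setminus I|}\,b^{|I\setminus I'|}\prod_{\sigma'\perp\sigma}\hat c_{\sigma'},
\]
where the cover factors $1,q,q^{-1}$ have become $\hat c=1,a,b^{-1}$. For $q\le\bar q$ we have $\hat\omega_k\le s/b^2=\alpha^2$. In this section ``weight'' means tilted weight.

The \emph{size} of a layer is $1+|I\triangle I'|$. A \emph{run} is a sequence of consecutive layers in one direction. Outside the initial straight run, an inflating step lies on at most one perpendicular side, so
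\begin{equation}\label{eq:mono}
\hat\omega_k(q)\le(q/\tilde q)^{\text{size}}\,\hat\omega_k(\tilde q)\qquad(q\le\tilde q).
\end{equation}

The \emph{datum} at time $t$ consists of the box, the position and the four intervals $J^\sigma(t)$. A \emph{piece} is a sequence of consecutive layers of some prudent path, recorded with their data. Below, all pieces come after the initial straight run, and all boxes have sides at most $N$, where $N\ge2$.

A family of pieces has \emph{polynomial weight} if its total weight, given the initial datum, is at most $N^C$. There are only polynomially many data. So we may fix the data at a bounded number of times, and we may \emph{remove} a bounded number of layers, or of sub-pieces of polynomial weight, and estimate the remaining sub-pieces separately.

\subsection{Three kinds of pieces}

\begin{lemma}\label{l:run}
At $\bar q$, runs have polynomial weight.
\end{lemma}

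\begin{proof}
Consider an east run. The final $J^\uparrow$ and $J^\downarrow$ are intervals, so each of these two sides starts or stops covering the new columns at most twice. Remove the layers where this happens, and the last layer. In what remains, $I'$ is always the next stretch.

If both sides or neither side cover, the cover factors of a layer multiply to at most $1$. By \eqref{eq:free}, each layer then contributes at most $s\varphi(\alpha)=1$.

If only the north side covers, cut the run at its visits to the top. The two end parts are bounded as before, apart from one factor $b^{-1}$. The complete moves have weights $s^{-1}a^nK_n(u,u')\alpha^{u'-u}$. The function $s^{-1}\sum_na^nK_ne_\alpha$ equals $1/b\le1/E$ at $0$, and is at most $\alpha^2E\alpha^u$ at $u\ge1$ by \eqref{eq:right}. So it is at most $e_\alpha$. As $e_\alpha$ is comparable to $\alpha^\bullet$, any fixed number of moves has bounded total weight.
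\end{proof}

A \emph{block} is a piece that starts at a corner and ends at the first visit to another corner.

\begin{lemma}\label{l:block}
There is $\tilde q\in(q_c,q'')$ at which blocks have polynomial weight.
\end{lemma}

\begin{proof}
Let $r(\pi)$ be the number of rows created by $\pi$. The sum $\sum_\pi q^{2S(\pi)}(q/q'')^{r(\pi)}$ is less than $1$ at $q_c$. By continuity, choose $\tilde q>q_c$ at which it is still less than $1$.

By symmetry, consider a block from the north-east to the south-east corner. It consists of a sequence of moves, empty or ending with a north move, followed by an east run.

During the moves, the cover factors of the west and south sides are at most $1$ and are determined by the final datum, so we drop them. In the last north layer we replace $I'$ by $I$, which increases the weight. The moves then form a $T$-path, whose weight is multiplied by $\alpha^{u'+v'-u-v}$, where $(u,v)$ and $(u',v')$ are its end states.

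If this path avoids $(0,0)$, we conclude by \eqref{eq:taboo} and Lemma \ref{l:run}. Otherwise cut it into an initial part, irreducible paths $\pi_1,\dots,\pi_k$, and a final part avoiding $(0,0)$.

The east run goes down to the bottom of the box. So every row created by the $\pi_i$ belongs to $I'\setminus I$ for some east layer after $\pi_k$. The final part and the run therefore have total size at least $\sum_ir(\pi_i)$. By \eqref{eq:mono}, their weight at $\tilde q$ is at most $\prod_i(\tilde q/q'')^{r(\pi_i)}$ times their weight at $q''$.

The sum over $k$ and the $\pi_i$ now converges by the choice of $\tilde q$. The other parts are bounded by \eqref{eq:taboo} and Lemma \ref{l:run}.
\end{proof}

For $M\ge1$, a \emph{group} is a concatenation of blocks, of total size at most $2M$, that starts in a box whose sides are at least $100M$.

\begin{lemma}\label{l:group}
At $\bar q$, groups have polynomial weight, uniformly in $M$.
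\end{lemma}

\begin{proof}
\emph{Step 1: splitting the weight among the corners.} Call a side $\sigma$ \emph{long} if $J^\sigma$ initially misses at most $10M$ of the strips meeting that side, and \emph{short} otherwise. The number of missed strips varies by at most $2M$ during the group.

Every stretch on a long side thus runs from the vicinity of one corner to the vicinity of the other. A run on a short side cannot join two corners, since its first stretch would then miss at most $2M$ strips. Such a run consists of moves attached to one corner. For the same reason, if the next run on that side is attached to the other corner, then $I\cap I'=\emptyset$ for the last layer of the first run.

Remove the last run in each direction. Call a side \emph{dormant} when it has no further layer in the group, and reserve the words long and short for the other sides. For a dormant side, $J^\sigma$ is determined by the final datum. Remove the boundedly many layers on long sides at which a dormant side starts or stops covering. It suffices to treat one of the remaining sub-pieces.

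The group ends with a change of corner, which requires a long side. So each move on a short side takes place at a corner whose other side is long. Its cover factors from the far perpendicular side are at most $1$, and we drop them unless that side is long.

A \emph{visit} to a corner consists of a layer on a long side arriving near it, the moves made there, if any, and the next layer on a long side. For a layer on a long side,
\[
a^{|I'\setminus I|}b^{|I\setminus I'|}=\chi(i)\chi(i'),\qquad\chi(i)=a^i\ \ (i\ge0),\quad\chi(i)=b^{-i}\ \ (i<0),
\]
where $i,i'$ are the outward displacements of the two ends of the interval. Assign each factor $\chi$ and each cover factor to the corner at the corresponding end, and the factor $s$ to the corner of arrival. After removing a run and a layer at each end of the sub-piece, we may assume that it consists of whole visits.

\smallskip\noindent\emph{Step 2: corners with no short side.} Take the north-east corner. Let $y$ and $x$ be its distances to the ends of $J^\rightarrow$ and $J^\uparrow$. For a dormant side, start this coordinate at $0$ if the side covers and at $1$ if not. The pair $(y,x)$ changes only during visits to this corner, through two operations.
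\begin{itemize}
\item A new strip increases a coordinate by $1$, with weight $1$. If the coordinate is $0$, it may instead stay $0$, with weight $a$ or $b^{-1}$.
\item A jump moves a coordinate from $y$ to $y'\ge0$, with weight $\chi(y-y')$.
\end{itemize}
For $m\in(a,1]$ let $p_m(0)=m/(m-a)$ and $p_m(y)=m^y$ for $y\ge1$. A new strip with cover factor $a$ multiplies $p_m$ by $m$. A jump maps $p_m$ to $\varphi(m/\alpha)m^\bullet\le\varphi(m/\alpha)p_m$.

Let $V$ be the kernel of a visit that arrives by an east layer; the other case is symmetric. If $(y,x)\ne(0,0)$, the visit must also leave by an east layer. It creates two columns, uses no factor $b^{-1}$, and makes one jump. So off $(0,0)$,
\[
V(p_m\otimes p_m)\le s\varphi(m/\alpha)\,m^2\ p_m\otimes p_m .
\]
The constant equals $1$ for $m=1$. For $m=2\alpha/3$ it is less than $0.8$, since $s\varphi(2/3)<1.78$.

At $(0,0)$ the visit may also leave by a north layer, provided the first column is covered. Take $m=2\alpha/3$ and $p=p_m(0)=(1-3q/2)^{-1}>5.3$. The three possibilities are an uncovered first column, a covered one followed by an east layer, and a covered one followed by a north layer. They give
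\begin{align*}
V(p_m\otimes p_m)(0,0)&\le s\varphi(\tfrac23)\Big[m^2+a\Big(m+\frac pb\Big)+a\Big(\frac m{1-bm}+\frac pb\Big)\Big]\\
&\le1.78\,(1.38+2p)<p^2 .
\end{align*}
Hence, for a large constant $A$, the function $\psi=p_1\otimes p_1+A\,p_m\otimes p_m$ satisfies $V\psi\le\psi$ everywhere, and $1\le\psi\le C$.

\smallskip\noindent\emph{Step 3: corners with a short side.} Take the north-east corner, with the east side long and the north side short. Suppose first that no north move occurs at the north-west corner.

If a visit arrives at height $i$ above the previous departure, the arrival has weight $s\chi(i)$. We have $\sum_is\chi(i)=s\varphi(\alpha)=1$. An excursion below the top that lasts $k$ visits has weight $f_k(0)$ and creates $2k$ columns, only the first of which is created on the top side.

So, between the first and the last arrival at the top, the history of the corner is an $\cM_{\alpha,1}$-path for $v=|J^\uparrow|$, with its weight multiplied by $\alpha^{v'-v}$. For small $\eta$, the function $h+\eta\alpha^\bullet$ is superharmonic for $\cM_{\alpha,1}$. Indeed $\Lambda(\alpha,1)<1$, and $\cM_{\alpha,1}\alpha^\bullet\le2\alpha^2E\alpha^\bullet$ on $\N$. This function is comparable to $\alpha^\bullet$.

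Before the first and after the last arrival at the top, each visit contributes at most $1$, apart from one factor $b^{-1}$ and the choice of the time at which covering starts. The histories of this corner therefore have polynomial weight.

Now allow north moves at the north-west corner, and call the rows they create \emph{foreign}. We reduce to the previous case. When the north side passes from one corner to the other, $I\cap I'=\emptyset$. We then assign $b^{|I|}$ to the old corner and $a^{|I'|}$ to the new one.

In the history of the north-east corner, ignore each foreign row until an arrival first goes above it. At that moment, record it as a north move of width $1$. Such a move has weight $s/b=a$, which is also the factor that the row contributed on entering $J^\rightarrow$.

While some foreign row is unrecorded, set $v=0$. When the last one is recorded, let that move jump to the true value of $v$, at cost $a^v$. This is the weight that $J^\uparrow$ has received at this corner in the meantime, because no column was created there on the top side. If the sub-piece ends earlier, the factors left over are at most $1$ and are determined by the final datum.

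We obtain a \emph{reduced} history, of the kind treated first, whose weight is at least the true one. Given the current height of the box, the true visit can be read off from the reduced one.

\smallskip\noindent\emph{Step 4: conclusion.} Fix the final datum and the reduced histories of the corners with a short side. These corners send the path back along the side it came from. The sub-piece is then reconstructed chronologically from the choices made at the other corners.

By Step 2, the product of the functions $\psi$ over those other corners is superharmonic. So these choices have bounded total weight for each number of visits. Summing over that number and over the reduced histories gives a polynomial bound.
\end{proof}

\subsection{Proof of Proposition \ref{p:head}}
Consider the part of a path up to time $\tau$, and let $N$ be its total size. The sides of its box are at most $N$. Put $M=\lfloor N^{1/4}\rfloor$.

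After the initial straight run, take as pieces the maximal runs that start while some side of the box is shorter than $100M$, stopped at $\tau$. There are $O(M)$ of them, because horizontal and vertical runs alternate.

What remains before $\tau$ is a sequence of blocks. Keep the blocks of size greater than $M$ as pieces, and assemble the others greedily into groups. In total there are $O(M+N/M)=O(N^{3/4})$ pieces.

By Lemmas \ref{l:run}--\ref{l:group} and \eqref{eq:mono}, these pieces have total weight $e^{o(N)}$ at $\tilde q$. Fix $q'\in(q_c,\tilde q)$. The layers of the initial straight run have size $1$ and weight at most $\alpha^2$. By \eqref{eq:mono}, the total weight at $q'$ of the parts of size $N$ is at most
\[
e^{o(N)}\max(\alpha^2,q'/\tilde q)^N,
\]
which is summable in $N$.

After $\tau$, the head is empty or is a two-sided path from some state $(u,v)$, stopped at its first visit to $(0,0)$ if there is one. By \eqref{eq:taboo} and \eqref{eq:tail}, these continuations have bounded tilted weight. The tilt cancels over a whole head, and Lemma \ref{l:prod} completes the proof.\qed

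\section{Proof of Theorems \ref{t:crit} and \ref{t:coll}}\label{s:path}

A prudent path is either an improper head, or a proper head $\mathfrak h$ followed by a path of $\cC$, reflected so as to point towards the corner where $\mathfrak h$ ends. The only constraint is that this continuation be \emph{compatible} with $\mathfrak h$: it must never touch the two opposite sides of the box. The decomposition is unique, and $S$ is additive along it. Heads, irreducible paths and tails all have finite total weight at $q'>q_c$.

\subsection{Proof of Theorem \ref{t:crit}}
Let $\pi_1,\pi_2,\dots$ be independent with law $\mathbf P$. For a proper head $\mathfrak h$ and a tail $\mathfrak t$, let $\mathcal E_L$ be the following event: for some $k$, the path $\pi_1\cdots\pi_k\mathfrak t$ has length $L-L(\mathfrak h)$ and is compatible with $\mathfrak h$. By \eqref{eq:Z},
\begin{equation}\label{eq:ren}
e^{-\beta_cL}Z_{\beta_c,L}=o(1)+\sum_{\mathfrak h,\mathfrak t}q_c^{2S(\mathfrak h)+2S(\mathfrak t)}\,\mathbf P(\mathcal E_L),
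\end{equation}
where $o(1)$ accounts for the improper heads.

Each $\pi_i$ has a non-negative displacement in both coordinates, with mean $\mathbf E[r]>0$ in each. By the strong law of large numbers, the infinite concatenation almost surely has speed $\mathsf v=\mathbf E[r]/\mathbf E[L]$ in each coordinate, and $\lambda$ stacks per step.

Let $\mathcal A$ be the event that this infinite path is compatible with $\mathfrak h$. It has positive probability. Indeed the path almost surely stays in some translated quadrant, and any finite sequence of single east and north steps can be prefixed at a positive cost in probability.

Let $\mathcal A_j$ be the event that $\pi_1\cdots\pi_j$ is compatible with $\mathfrak h$. By the strong law, the probability that some $\pi_i$ with $i>j$, or $\mathfrak t$ attached after $\pi_i$ with $i\ge j$, touches a forbidden side tends to $0$ as $j\to\infty$. So, up to an error that is small uniformly in large $L$, compatibility in $\mathcal E_L$ can be replaced by $\mathcal A_j$.

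The law of $L(\pi_1)$ charges $1$ and has finite mean. The renewal theorem then gives
\[
\mathbf P(\mathcal E_L)\longrightarrow\mathbf P(\mathcal A)/\mathbf E[L].
\]
Dominated convergence in \eqref{eq:ren} yields a limit in $(0,\infty)$.

Now restrict \eqref{eq:ren} to the paths for which one of the two quantities in the theorem is at distance more than $\varepsilon$ from its claimed limit. For fixed $\mathfrak h$ and $\mathfrak t$, the corresponding probability tends to $0$ by the strong law. A second use of dominated convergence finishes the proof.\qed

\subsection{Proof of Theorem \ref{t:coll}}
The lower bound was proved in Section \ref{s:dec}. Let $c=2\log(q'/q_c)$ and $\zeta(x)=\min(\varepsilon x,c\sqrt x)$. The function $\zeta$ is subadditive, and $\zeta(L)\le cS$ by \eqref{eq:LS}. For $q<q_c$ we therefore have $q^{2S}e^{\zeta(L)}\le q'^{\,2S}$.

It follows that heads and tails have finite total weight when each is weighted by $s^Se^{\zeta(L)}$. By dominated convergence, $\sum_\pi s^Se^{\zeta(L)}$ tends to $R(q)<1$ as $\varepsilon\to0$. So for small $\varepsilon$,
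\[
\sum_{w\text{ prudent}}s^{S(w)}e^{\zeta(L(w))}<\infty .
\]
Since $\zeta(L)=c\sqrt L$ for large $L$, this gives the upper bound.

Finally, fix $\beta'\in(\beta_c,\beta)$. We have just seen that $\sum_we^{-\beta'S(w)}<\infty$. Using the lower bound on $Z_{\beta,L}$,
\[
P_{\beta,L}\big(S>K\sqrt L\big)\le C\exp\big(2\beta\lceil\sqrt L\rceil-(\beta-\beta')K\sqrt L\big)\le e^{-\sqrt L}
\]
for $K$ and $L$ large. On the complementary event, \eqref{eq:LS} shows that the width and the height are at most $K\sqrt L$ and at least $L/(K\sqrt L+1)-1$. Increasing $K$ completes the proof.\qed

\end{document}
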